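# A short proof of the Hytönen–Rosén bounds for causal Calderón–Zygmund operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Rosén proved that causal Calderón–Zygmund operators on the half-space are bounded in Carleson and non-tangential maximal norms with Whitney averages. We give an elementary proof. The Whitney average of $Sf$ is pointwise dominated by one explicit positive operator applied to the same Whitney average of $f$. By causality, one vertical integration turns the kernel of this operator into a Poisson-type kernel. Both theorems follow, in pointwise form, without sparse domination or tent space theory.

## 1. Introduction

### Notation

Let $n\ge1$ and $H=(0,\infty)\times\mathbb R^n$, with points $X=(t,x)$ and $Y=(s,y)$. We identify $z\in\mathbb R^n$ with $(0,z)$. For a cube $Q\subset\mathbb R^n$ of side $\ell(Q)$, put
$$Q^{ca}=(0,\ell(Q))\times Q,\qquad Q^w=(\ell(Q)/2,\ell(Q))\times Q .$$
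The Whitney box $W(X)$ is $Q^w$, where $Q$ is the open cube with centre $x$ and side $t$. Thus $|W(X)|=t^{n+1}/2$. Fix an aperture $\alpha>0$ and define
$$W_qf(X)=\frac{\|f\|_{L_q(W(X))}}{|W(X)|^{1/q}},\qquad 
NF(z)=\operatorname*{ess\,sup}_{|x-z|<\alpha t}|F(t,x)|,\qquad 
CF(z)=\sup_{Q\ni z}\frac1{|Q|}\int_{Q^{ca}}|F| .$$
If $f\in L_q^{\rm loc}(H)$, then $W_qf$ is continuous. We write $M$ for the Hardy–Littlewood maximal operator, on $\mathbb R^n$ or on $\mathbb R^{1+n}$.

An operator $S$ *has kernel* $K$ if $Sf(X)=\int_H K(X,Y)f(Y)\,dY$ for compactly supported $f$ and almost every $X\notin\operatorname{supp}f$. A *causal Calderón–Zygmund operator* is a bounded linear operator $S^\pm$ on $L_2(H)$ with kernel
$$k^\pm(X,Y)=1_{\{\pm(t-s)>0\}}\,k(X,Y).$$
Here, for some $0<\gamma\le1$, both $k$ and its transpose satisfy
$$|k(X,Y)|\lesssim|X-Y|^{-n-1},\tag{1}$$
$$|k(X,Y)-k(X,Y')|\lesssim\frac{|Y-Y'|^\gamma}{|X-Y|^{n+1+\gamma}}\qquad\text{if }|X-Y|\ge2|Y-Y'|.\tag{2}$$

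### The theorem and its known proofs

**Theorem A** (Hytönen–Rosén [7, Theorem 5.1]). *Let $S^\pm$ be causal Calderón–Zygmund operators and let $1<p,q<\infty$. Then*
$$\|CW_q(S^-f)\|_p\lesssim\|CW_qf\|_p,\qquad \|NW_{q'}(S^+f)\|_{p'}\lesssim\|NW_{q'}f\|_{p'} .$$

Their theorem also contains a pointwise estimate for causal sparse operators. We do not need it for Theorem A. We state and prove it in Section 4, so that all of [7, Theorem 5.1] is recovered.

The proof in [7] first establishes a weak type bound for a grand maximal truncation of $S^-$. It then adapts Lerner's stopping time argument [8] to obtain a causal sparse domination, and estimates the sparse operator. The bound for $S^+$ follows from a density lemma and from the norm equivalences and Carleson duality of [6].

Auscher, Hou, Lorist and Rosén [1] recently extended [7], as well as the tent space theory of singular integrals begun in [2]. They showed that sparse domination essentially trivializes on the half-space: boundedness on Whitney regions and off-diagonal decay are enough. They dominate $\int|Sf||g|$ by a local term and an infinite series of forms built from Hardy-type model operators of growing width. They then bound these operators on tent spaces and their duals, control the growth of the norms, and sum the series. This is the most direct earlier approach that I know. It covers many operators and spaces that are not considered here.

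### What is new

We use the same kind of information as [1], namely an $L_q$ bound and decay, but we use it pointwise. Put
$$\rho(X,Y)=t+s+|x-y|,$$
and for $F\ge0$ define
$$B^+F(X)=\int_{\{s\le2t\}}\frac{F(Y)}{\rho(X,Y)^{n+1}}\,dY,\qquad 
B^-F(X)=\int_{\{t\le2s\}}\frac{F(Y)}{\rho(X,Y)^{n+1}}\,dY .$$
These are truncations of the positive Bergman-type operator of $H$. The proof consists of the inequalities
$$W_q(S^\pm f)\lesssim B^\pm(W_qf),\qquad N(B^+F)\lesssim M(NF),\qquad C(B^-F)\lesssim CF .$$
They give the following result.

**Theorem B.** *Let $1<q<\infty$. Let $S^\pm$ be a bounded linear operator on $L_q(H)$ with kernel $k^\pm$, where $k$ satisfies only the size bound (1). Then, at every point of $\mathbb R^n$,*
$$CW_q(S^-f)\lesssim CW_qf,\qquad NW_q(S^+f)\lesssim M(NW_qf).\tag{3}$$
*Each inequality holds for every $f\in L_q^{\rm loc}(H)$ for which its right side is not identically infinite. For such $f$, the function $S^\pm f$ is defined as the limit in $L_q^{\rm loc}(H)$ of $S^\pm(1_{K_j}f)$, where $K_j=[1/j,j]\times[-j,j]^n$. This limit exists.*

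The contribution of this note is the proof, and in particular the domination $W_q(S^\pm f)\lesssim B^\pm(W_qf)$. Because the same Whitney average appears on both sides, we never enlarge a Whitney box, change an aperture or discretize a norm. No stopping time, series of model operators, tent space duality or density theorem is needed.

A dyadic variant of the first inequality in (3) is implicit in [7]. The second is, to my knowledge, new.

Theorem B is proved from scratch in Section 2. The rest of the paper uses two classical results, both also used in [7]: the Hardy–Littlewood maximal theorem, and $L_q$ boundedness under Hörmander's condition.

## 2. Proof of Theorem B

**Lemma 1.** *If $f\in L_q(H)$ has compact support in $H$, then $W_q(S^\pm f)\lesssim B^\pm(W_qf)$ everywhere on $H$.*

*Proof.* We decompose $f$ by the averaging trick familiar from tent spaces [3]. Put $f_Y=f1_{W(Y)}/|W(Y)|$. For every $(u,z)\in H$,
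$$\int_H\frac{1_{W(Y)}(u,z)}{|W(Y)|}\,dY=\int_u^{2u}\frac{s^n}{s^{n+1}/2}\,ds=\log4 .$$
Hence $f=\frac1{\log 4}\int_Hf_Y\,dY$. The map $Y\mapsto f_Y\in L_q(H)$ is continuous and compactly supported, so $S^\pm$ commutes with this integral. By Minkowski's inequality,
$$W_q(S^\pm f)(X)\le\int_HW_q(S^\pm f_Y)(X)\,dY.\tag{4}$$

We bound the integrand in two ways. Let $m=\min(s,t)$ and $d=\operatorname{dist}(W(X),W(Y))$. Boundedness on $L_q$ gives
$$W_q(S^\pm f_Y)(X)\lesssim\frac{\|f_Y\|_q}{|W(X)|^{1/q}}=\frac{W_qf(Y)}{|W(X)|^{1/q}|W(Y)|^{1/q'}}\lesssim\frac{W_qf(Y)}{m^{n+1}} .$$
If $d>0$, the size bound (1) and Hölder's inequality give
$$W_q(S^\pm f_Y)(X)\lesssim\frac{\|f_Y\|_1}{d^{n+1}}\le\frac{W_qf(Y)}{d^{n+1}} .$$

Next, $\rho(X,Y)\lesssim\max(m,d)$. Indeed, by symmetry we may assume $s\le t$. The vertical gap between the boxes gives $t/2-s\le d$, and the horizontal gap gives $|x-y|\le d+\sqrt n\,t$. So the integrand in (4) is $\lesssim\rho(X,Y)^{-n-1}W_qf(Y)$.

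Finally, if $s>2t$, then $W(Y)$ lies above $W(X)$ at positive distance, so $S^+f_Y=0$ on $W(X)$. Likewise $S^-f_Y=0$ on $W(X)$ if $t>2s$. ∎

**Lemma 2.** *Let $F\ge0$ be measurable on $H$ and let $z\in\mathbb R^n$.*

*(a) If $F$ is continuous, then $B^+F(X)\lesssim(1+|x-z|/t)^{n+1}M(NF)(z)$ for all $X\in H$. In particular, $N(B^+F)(z)\lesssim M(NF)(z)$.*

*(b) $C(B^-F)(z)\lesssim CF(z)$.*

*Proof.* We use the usual layer-cake bound for the Poisson kernel (compare [9, Section 3]). For a positive measure $\mu$ on $\overline H$ and $\ell>0$,
$$\int\frac{\ell\,d\mu(Y)}{(\ell+|Y-z|)^{n+1}}
=(n+1)\int_0^\infty\frac{\ell\,\mu\{|Y-z|<r\}}{(\ell+r)^{n+2}}\,dr
\lesssim\sup_{r>0}\frac{\mu\{|Y-z|<r\}}{r^n}.\tag{5}$$
The supremum is $\lesssim Mh(z)$ if $d\mu=h\,dy$ on $\mathbb R^n$. It is $\lesssim CF(z)$ if $d\mu=F\,dY$ on $H$.

(a) By continuity, $F(s,y)\le NF(y)$. Also $t+|y-z|\le(1+|x-z|/t)\,\rho(X,Y)$. Integrating over $0<s\le2t$ gives
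$$B^+F(X)\le\Big(1+\frac{|x-z|}t\Big)^{n+1}\int_{\mathbb R^n}\frac{2t\,NF(y)}{(t+|y-z|)^{n+1}}\,dy .$$
Now apply (5) with $\ell=t$.

(b) Let $Q\ni z$ have side $\ell$. By Tonelli's theorem,
$$\int_{Q^{ca}}B^-F=\int_HI(Y)F(Y)\,dY,\qquad I(Y)=\int_{Q^{ca}\cap\{t\le2s\}}\frac{dX}{\rho(X,Y)^{n+1}} .$$
Integrating over $0<t\le 2s$ gives, for every $Y$,
$$I(Y)\le\int_{\mathbb R^n}\frac{2s\,dx}{(s+|x-y|)^{n+1}}\lesssim1 .$$
If $|Y-z|>2\sqrt n\,\ell$, then $\rho(X,Y)\ge|Y-z|/2$ for $X\in Q^{ca}$, so $I(Y)\lesssim\ell^{n+1}|Y-z|^{-n-1}$. Together these bounds give
$$\frac{I(Y)}{|Q|}\lesssim\frac{\ell}{(\ell+|Y-z|)^{n+1}} .$$
Now apply (5) with $d\mu=F\,dY$. ∎

**Proof of Theorem B.** For compactly supported $f$, combine Lemma 1 with Lemma 2 for $F=W_qf$.

For general $f$, suppose the relevant right side of (3) is finite at one point. Then $B^\pm(W_qf)$ is finite almost everywhere, by Lemma 2. Let $f_j=1_{K_j}f$. At every $X$ where $B^\pm(W_qf)(X)<\infty$, Lemma 1 and dominated convergence give
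$$\sup_{i>j}W_q(S^\pm f_i-S^\pm f_j)(X)\lesssim B^\pm\big(W_q(f-f_j)\big)(X)\longrightarrow0\qquad(j\to\infty).$$
These points $X$ are dense, so their open boxes $W(X)$ cover $H$. Hence $S^\pm f_j$ converges in $L_q^{\rm loc}(H)$.

The bound $W_q(S^\pm f_j)\lesssim B^\pm(W_qf)$ passes to the limit at every point of $H$, and Lemma 2 gives (3). ∎

The extension just defined is linear, and it agrees with the given operator when $f\in L_q(H)$.

## 3. Proof of Theorem A

We only have to check that $S^\pm$ is bounded on $L_q(H)$. We use Hörmander's theorem [5], in its version for spaces of homogeneous type [4, Chapter III, Théorème 2.4]. The half-space with Euclidean distance and Lebesgue measure is such a space. Applied to an operator and its transpose, the theorem reads as follows.

> Let $S$ be bounded on $L_2(H)$ with kernel $K$. Suppose that $K$ and its transpose satisfy
> $$\sup_{Y,Y'\in H}\int_{\{X\in H:\ |X-Y|\ge2|Y-Y'|\}}|K(X,Y)-K(X,Y')|\,dX<\infty .$$
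> Then $S$ is bounded on $L_q(H)$ for all $1<q<\infty$.

As observed in [7], the jump of $k^\pm$ across $t=s$ is harmless. Let $\delta=|Y-Y'|$ and $|X-Y|\ge2\delta$. The cut-offs in $k^\pm(X,Y)$ and $k^\pm(X,Y')$ can differ only if $|t-s|\le\delta$, and then $|x-y|\ge\delta$. So (1) and (2) give
$$|k^\pm(X,Y)-k^\pm(X,Y')|\lesssim\frac{\delta^\gamma}{|X-Y|^{n+1+\gamma}}+\frac{1_{\{|t-s|\le\delta\le|x-y|\}}}{|x-y|^{n+1}} .$$
Both terms have integral $\lesssim1$ over $|X-Y|\ge2\delta$. The transposed kernel has the same form, with the sign reversed. Hence $S^\pm$ is bounded on every $L_q(H)$, $1<q<\infty$. The kernel representation extends to compactly supported $f\in L_q(H)$ by approximating $f$ with $f1_{\{|f|\le j\}}$.

Thus Theorem B applies. Taking $L_p$ norms in the first inequality of (3) gives the bound for $S^-$. The second inequality, with $q'$ in place of $q$, and the boundedness of $M$ on $L_{p'}(\mathbb R^n)$ give the bound for $S^+$. ∎

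**Remarks.**

1. In [7], $S^\pm$ is extended by continuity from a dense subspace consisting of $L_q$ (respectively $L_{q'}$) functions. Our extension is bounded and agrees with the given operator on such functions, so it is the same operator.
2. Since (3) is pointwise, the bound for $S^-$ also holds in $L_\infty$ and in $L_p(w)$ for an arbitrary weight $w$. The bound for $S^+$ holds in every function lattice on which $M$ is bounded, including $L_\infty$.

## 4. The estimate for causal sparse operators

We now prove the remaining assertion of [7, Theorem 5.1].

Let $\mathcal D$ be a dyadic system in $\mathbb R^n$. The dyadic cubes of $H$ are the sets $\mathbf R=(a,a+\ell)\times R$, where $R\in\mathcal D$, $\ell=\ell(R)$ and $a\in\{0,\ell,2\ell,\dots\}$. For $X\in\mathbf R$, put
$$\mathbf R^\Box=(a,a+2\ell)\times3R,\qquad \mathbf R^\Box_X=\big(\min(a+\ell/2,t),\,a+2\ell\big)\times3R .$$
Let $\mathcal S$ be an $\eta$-sparse family of such cubes. This means that there are pairwise disjoint sets $E_{\mathbf R}\subset\mathbf R$, $\mathbf R\in\mathcal S$, with $|E_{\mathbf R}|\ge\eta|\mathbf R|$. The causal sparse operator is
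$$\widehat Sf(X)=\sum_{\mathbf R\in\mathcal S,\ \mathbf R\ni X}\frac1{|\mathbf R_X^\Box|}\int_{\mathbf R^\Box_X}|f| .$$

For $Q\in\mathcal D$, let $\widetilde Q^w=(\ell(Q)/2,3\ell(Q)/2)\times2Q$. Let $(W_{\mathcal D,q}f)_Q$ and $(\widetilde W_{\mathcal D,q}f)_Q$ be the $L_q$ averages of $f$ over $Q^w$ and $\widetilde Q^w$ respectively. For a non-negative sequence $c=(c_Q)_{Q\in\mathcal D}$, put
$$C_{\mathcal D}c(z)=\sup_{z\in Q_0\in\mathcal D}\ \frac1{|Q_0|}\sum_{Q\in\mathcal D,\ Q\subset Q_0}|Q^w|\,c_Q .$$

**Theorem A′** ([7, Theorem 5.1], second part). *For $1<q<\infty$ and $0<\eta<1$, we have pointwise on $\mathbb R^n$*
$$C_{\mathcal D}W_{\mathcal D,q}(\widehat Sf)\lesssim C_{\mathcal D}\widetilde W_{\mathcal D,q}f+Cf .$$

*Proof.* As in [7], we separate small cubes from large ones and treat the small ones by the standard sparse estimate. The large ones are now covered by Lemma 2(b).

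Fix $Q\in\mathcal D$. A dyadic cube of $H$ that meets $Q^w$ either lies in $Q^w$ or equals $R^{ca}$ for some dyadic $R\supset Q$. Since $|\mathbf R^\Box_X|\ge|\mathbf R|$, we have $\widehat Sf\le u_Q+b_Q$ on $Q^w$, where
$$u_Q=\sum_{\mathbf R\in\mathcal S,\ \mathbf R\subset Q^w}\frac{1_{\mathbf R}}{|\mathbf R|}\int_{\mathbf R^\Box}|f|,\qquad 
b_Q=\sum_{R\in\mathcal D,\ R\supset Q}\frac1{\ell(R)^{n+1}}\int_{(\ell(Q)/2,\,2\ell(R))\times3R}|f| .$$

If $\mathbf R\subset Q^w$, then $\mathbf R^\Box\subset\widetilde Q^w$. So for $h=|f|1_{\widetilde Q^w}$ and any $g\ge0$,
$$\int u_Q\,g\lesssim\frac1\eta\sum_{\mathbf R\in\mathcal S}\int_{E_{\mathbf R}}Mh\,Mg\lesssim\frac1\eta\|h\|_q\|g\|_{q'} .$$
Hence $(W_{\mathcal D,q}u_Q)_Q\lesssim(\widetilde W_{\mathcal D,q}f)_Q$.

Now let $X\in Q^w$, and let $Y$ lie in the domain of the integral indexed by $R$ in $b_Q$. Then $t\le2s$ and $\rho(X,Y)\lesssim\ell(R)$. There is only one $R$ of each size. Summing the geometric series therefore shows that the constant $b_Q$ satisfies $b_Q\lesssim B^-|f|(X)$ for every $X\in Q^w$.

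Consequently,
$$|Q^w|\,(W_{\mathcal D,q}\widehat Sf)_Q\lesssim|Q^w|\,(\widetilde W_{\mathcal D,q}f)_Q+\int_{Q^w}B^-|f| .$$
Sum over $Q\subset Q_0$, noting that the sets $Q^w$ are disjoint subsets of $Q_0^{ca}$. Then divide by $|Q_0|$ and apply Lemma 2(b) with $F=|f|$. ∎
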